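\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\ord}{\mathrm{ORD}}
\newcommand{\one}{\mathbf{1}}

\title{Regret-Minimizing Persuasion with Many Actions and Many Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian persuasion when Sender knows how the states of nature are ranked but has no cardinal information about her audience. Babichenko, Talgam-Cohen, Xu and Zabarnyi showed that she can guarantee regret $1/e$ against a single Receiver with two actions, and raised the questions of more actions and more Receivers.

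We answer both questions, the second for public signals. Against a supermodular Receiver with $m$ actions, the minimax regret in the worst case over priors is exactly $e^{-1/(m-1)}$. Against a committee it is exactly $e^{-1/b}$, where $b$ is the largest size of a minimal blocking coalition. We also determine the role of the prior, which enters through the sum $H$ of its hazard rates. As $H\to\infty$, the regret with $m$ actions is
\[
\exp\left(-\frac{1+o(1)}{\min\{m-1,\ln H\}}\right),
\]
uniformly over $m$ and over priors. Thus, with $n$ equally likely states and any number of actions, one signaling scheme keeps the regret at distance about $1/\ln\ln n$ from $1$. Finally, if Sender knows only that more optimistic beliefs are better for her, the regret is $1-(1+o(1))(\ln H)/H$.
\end{abstract}

\section{Introduction}

\paragraph{Persuasion without knowing the audience.}
In Bayesian persuasion~\cite{KG}, Sender commits to a policy for revealing information about a state of nature, and Receiver acts on the resulting belief. The optimal policy depends on Receiver's utility, which Sender rarely knows. Babichenko, Talgam-Cohen, Xu and Zabarnyi~\cite{BTXZ} evaluate a policy by its \emph{regret}: the largest amount by which it can fall short of the policy tailored to the true utility. Sender's payoffs lie in $[0,1]$, so regret $1$ means that she can lose everything.

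\paragraph{Ordinal knowledge.}
For a Receiver who either adopts or rejects, \cite{BTXZ} proves a dichotomy. If nothing is known about his utility, the regret with $n$ states is at least $1-2/\sqrt n$. If his gain from adoption is known to increase with the state, it is at most $1/e$. This suggests that a ranking of the states is the knowledge that Sender needs.

\paragraph{Beyond a single binary decision.}
Buyers choose among versions of a product, and proposals are approved by committees. Both extensions are left open in~\cite{BTXZ}, and both change the benchmark. With one binary decision, an informed Sender simply pools the best states, so her uninformed counterpart has only one number to guess. With several actions or voters, an informed Sender can use different arguments on different occasions, each aimed at its own action or coalition. Her uninformed counterpart does not know which arguments would work. We ask how much of the value of ordinal knowledge survives, and which schemes secure it.

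\subsection{Our Results}

Our answers depend on the prior $\mu$ through its \emph{cumulative hazard}
\[
H=H(\mu):=\sum_{i=1}^n\frac{\mu_i}{\mu_i+\dots+\mu_n}.
\]
Roughly, $H$ counts the orders of magnitude taken by the probabilities of the events ``the state is at least $i$''. It lies in $[1,n]$, and equals $\ln n+O(1)$ for the uniform prior.

\paragraph{Many actions.}
Suppose that Receiver has $m$ ordered actions and a supermodular utility, and that Sender prefers higher actions. For $m=2$ this is the monotonic model of~\cite{BTXZ}. Theorem~\ref{thm:actions}, our main result, shows that the regret never exceeds $e^{-1/(m-1)}$, and that it equals
\[
\exp\big(-(1+o(1))/\min\{m-1,\ln H\}\big)
\]
as $H\to\infty$. So the constant $1/e$ begins the sequence of tight bounds $e^{-1},e^{-1/2},e^{-1/3},\dots$. Additional actions stop hurting, to first order, once there are about $\ln H$ of them.

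The form of the best scheme changes at this point. For $m-1\le\ln H$, a random threshold is asymptotically optimal. For much larger $m$, random thresholds are provably suboptimal. Sender should then combine broadly good news with rare, concentrated evidence for particular high states.

\paragraph{Many Receivers.}
Suppose that Sender publicly addresses voters whose unknown utilities increase with the state. For every monotone voting rule, the regret in the worst case over priors is exactly $e^{-1/b}$, where $b$ is the largest size of a minimal blocking coalition (Theorem~\ref{thm:committee}). Under unanimity it is $1/e$, whatever the number of voters. Under majority rule with $2k-1$ voters it is $e^{-1/k}$.

\paragraph{Arbitrary monotonic behavior.}
Finally, we assume only that Sender's payoff increases with the posterior in the sense of first-order stochastic dominance. This allows any number of Receivers, and does not require them to maximize expected utility. The regret is then $1-(1+o(1))(\ln H)/H$ (Theorem~\ref{thm:ordinal}).

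For the uniform prior and $n\to\infty$, the picture is as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Audience & $1-\text{regret}$ & Source\\
\hline
Two actions, monotonic utility & $1-1/e$ & \cite{BTXZ}\\
$m$ actions, supermodular utility & $1-e^{-1/(m-1)}+o(1)$ & Theorem~\ref{thm:actions}\\
Committee with a fixed rule & $1-e^{-1/b}+o(1)$ & Theorem~\ref{thm:committee}\\
Unlimited actions, supermodular utility & $(1+o(1))/\ln\ln n$ & Theorem~\ref{thm:actions}\\
Arbitrary monotonic behavior & $(1+o(1))\ln\ln n/\ln n$ & Theorem~\ref{thm:ordinal}\\
Two actions, no known ranking & at most $2/\sqrt n$ & \cite{BTXZ}\\
\hline
\end{tabular}
\end{center}

\subsection{Techniques and Organization}

With many actions, the set of beliefs that lead to a high action need not be convex, and neither need its complement. Our main structural lemma shows that, up to a small loss, the informed Sender's value is certified by very simple beliefs: a pool of top states together with a single ``spike''. We then generate all potentially useful spikes independently, at a cost proportional to $1+\ln H$.

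For the matching lower bound, Receiver averages the evidence over random sets of states, whose size $s$ has probability proportional to $1/s$. These are the weights in the Sparre Andersen--Spitzer identity for random walks. The identity lets us bound the success probability of every posterior, with the right leading constant.

Section~\ref{sec:setting} describes the model. Section~\ref{sec:results} states the theorems and gives the short proofs and the ideas of the longer ones. The appendices contain the remaining proofs in full.

\subsection{Additional Related Work}

The closest work is~\cite{BTXZ}. We take from it the regret criterion and the use of random thresholds, and Lemma~\ref{lem:threshold} rescales its strategy. The underlying pair of distributions appears earlier in the robust pricing problem of Bergemann and Schlag~\cite{BS}. Thresholds are optimal against a known binary-action Receiver~\cite{RSV}. Alonso and C\^amara~\cite{AC} showed that an informed Sender gains by targeting different coalitions with different public signals; our hard instances use this effect. The loss from using few signals against a known Receiver is studied in~\cite{AT,GHHS}.

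Other one-shot models with binary actions treat ambiguity about Receiver's cutoff~\cite{SG} or his degree of rationality~\cite{FHT}. Gradwohl, Hu and Smorodinsky~\cite{GHS} allow many actions, but their uncertainty about utilities is infinitesimal. Online persuasion~\cite{CCMG,CMCG} covers many actions or Receivers, with repeated feedback and a best-fixed-scheme benchmark. We know of no earlier analysis of one-shot regret under ordinal knowledge beyond a single binary decision.

\section{Our Setting}\label{sec:setting}

\paragraph{Prior, posteriors and schemes.}
The states are $\Omega=[n]$, and the commonly known prior $\mu$ has full support. As usual~\cite{KG}, we identify a \emph{signaling scheme} with a distribution $\pi$ over posteriors $p\in\Delta(\Omega)$ whose mean is $\mu$. Write
\[
\bar p_i:=\sum_{j\ge i}p_j,\qquad \eta_i:=\bar\mu_i,\qquad L_i(p):=\bar p_i/\eta_i,
\]
and put $\eta_{n+1}:=0$. Every scheme satisfies $\E_\pi L_i=1$. Let $H_i:=\sum_{j<i}\mu_j/\eta_j$, so that $H_{n+1}=H$. Since $\eta_{j+1}/\eta_j=1-\mu_j/\eta_j$,
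\begin{equation}\label{eq:decay}
\eta_i\le \eta_k\,e^{-(H_i-H_k)}\qquad(k\le i).
\end{equation}

We write $p\succeq p'$ if $\bar p_i\ge\bar p'_i$ for all $i$. Equivalently, $g\cdot p\ge g\cdot p'$ for every non-decreasing $g:\Omega\to\mathbb R$. The \emph{join} $p\vee p'$ is the posterior with tails $\max\{\bar p_i,\bar p'_i\}$. Let $\delta_i$ be the point mass at $i$. A \emph{spike} is a posterior $\delta_{i,\theta}:=\theta\delta_i+(1-\theta)\delta_1$ with $\theta\in[0,1]$. For $\theta>1$ we set $\delta_{i,\theta}:=\delta_i$.

\paragraph{Utilities and adoption.}
Sender's payoff at posterior $p$ is $V(p)\in[0,1]$. We consider three classes of functions $V$.
\begin{enumerate}
\item \emph{$m$ actions.} Receiver has utilities $u_0,\dots,u_{m-1}:\Omega\to\mathbb R$, one for each action. They are \emph{supermodular}: each $u_{a+1}-u_a$ is non-decreasing. He takes the largest action $a(p)$ that maximizes $u_a\cdot p$. Sender gets $V(p)=v(a(p))$ for a non-decreasing $v$ with values in $[0,1]$.
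\item \emph{A committee.} A \emph{voting rule} $W$ is a family of winning subsets of a finite set of voters. It is non-empty, closed under taking supersets, and excludes $\emptyset$. All voters see the same signal. Voter $j$ has a non-decreasing utility $g_j$ and approves when $g_j\cdot p\ge0$. Sender gets $1$ if the approving voters form a winning set, and $0$ otherwise.
\item \emph{Arbitrary monotonic behavior.} $V$ is any upper semicontinuous function that is non-decreasing with respect to $\succeq$.
\end{enumerate}
An \emph{adoption region} is a closed set $A\subseteq\Delta(\Omega)$ such that $p\in A$ and $p'\succeq p$ imply $p'\in A$. In the first class, for $1\le t\le m-1$,
\begin{equation}\label{eq:region}
A_t:=\{p:a(p)\ge t\}=\bigcup_{a\ge t}\{p:(u_a-u_c)\cdot p\ge0\text{ for all }c<t\}
\end{equation}
is a union of at most $m-1$ convex adoption regions. The third class contains the other two.

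\subsection{Threshold Signaling Schemes}

Generate the state from a uniform \emph{rank} in $(0,1]$, with ranks in $(\eta_{i+1},\eta_i]$ giving state $i$. For $z\in(0,1]$, the \emph{$z$-threshold scheme} reveals whether the rank is at most $z$. Its high signal has probability $z$ and induces the posterior $\tau_z$ with tails $\min\{1,\eta_i/z\}$.

\begin{fact}\label{fact:top}
If a scheme gives probability at least $z$ to a set of posteriors, then its conditional mean $p$ on that set satisfies $p\preceq\tau_z$.
\end{fact}
Indeed, $z\bar p_i\le\eta_i$ for all $i$. For an adoption region $A$, define $q(A):=\sup\{z:\tau_z\in A\}$, with $\sup\emptyset=0$. Then $\tau_z\in A$ for all $0<z<q(A)$.

\subsection{Robust Approach}

Let $\opt(V):=\sup_\sigma\E_\sigma V$, where $\sigma$ ranges over schemes, and let $\opt(A):=\opt(\one_A)$.

\begin{definition}
The \emph{regret} of a class $\mathcal V$ at the prior $\mu$ is $\inf_\pi\sup_{V\in\mathcal V}\{\opt(V)-\E_\pi V\}$. For the three classes above, we denote it by $\reg_m$, $\reg_W$ and $\reg_\ord$.
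\end{definition}

We think of $V$ as chosen by an \emph{Adversary}. In the first class he chooses both $u$ and $v$. Our lower bounds use only $v(a)=\one_{a\ge1}$, so the results also hold when Sender knows that this is her objective.

Since $V=\int_0^1\one_{\{V\ge x\}}\,dx$, we have
\[
\opt(V)-\E_\pi V\le\int_0^1\big(\opt(\{V\ge x\})-\pi(\{V\ge x\})\big)\,dx.
\]
For upper bounds it therefore suffices to bound $\opt(A)-\pi(A)$ on adoption regions. In the first class, it suffices to treat the regions~\eqref{eq:region}.

We construct schemes through the following relaxation of the constraint $\E_\pi p=\mu$.

\begin{lemma}\label{lem:lift}
Let $P$ be a random posterior and let $w\in[0,1]$ satisfy $w\,\E\bar P_i\le\eta_i$ for all $i\ge2$. Then there is a scheme $\pi$ with $\pi(A)\ge w\Pr[P\in A]$ for every adoption region $A$.
\end{lemma}
\begin{proof}
Let $P'$ be a draw of $P$ with probability $w$, and $\delta_1$ otherwise. Its mean $\nu$ satisfies $\nu\preceq\mu$. Coupling $\nu$ and $\mu$ by quantiles gives a stochastic matrix $Q$ that never lowers the state and has $\nu Q=\mu$. The posterior $P'Q$ has mean $\mu$, and $P'Q\succeq P'$. Let $\pi$ be its distribution.
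\end{proof}

\section{Regret Minimization}\label{sec:results}

In all three classes, the first upper bound comes from comparing $\opt(A)$ with $q(A)$.

\begin{lemma}\label{lem:threshold}
Let $d\ge1$ be real and $R:=e^{-1/d}$. Draw $z$ with density $d/z$ on $[R/d,1/d]$, announce it, and run the $z$-threshold scheme. This scheme has regret at most $R$ on every adoption region with $\opt(A)\le d\,q(A)$.
\end{lemma}
\begin{proof}
The density integrates to $d\ln(1/R)=1$. Each $z<q(A)$ yields adoption with probability at least $z$. Hence the overall adoption probability is at least $\min\{1,d\,q(A)\}-R\ge\opt(A)-R$.
\end{proof}

\subsection{Many Actions}

\begin{theorem}\label{thm:actions}
\begin{enumerate}
\item[(a)] For every $m\ge2$ and every prior, $\reg_m\le e^{-1/(m-1)}$.
\item[(b)] For every prior, a single scheme has regret at most $1-\frac{1}{3(7+\ln H)}$ for all $m$.
\item[(c)] As $H\to\infty$, uniformly over $m\ge2$, $n$ and $\mu$,
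\[
\reg_m=\exp\left(-\frac{1+o(1)}{\min\{m-1,\ln H\}}\right).
\]
\end{enumerate}
In particular, the supremum of $\reg_m$ over $n$ and $\mu$ is $e^{-1/(m-1)}$. Moreover, for every $m$ and every prior, $1-\reg_m=\Theta\big(1/\min\{m-1,1+\ln H\}\big)$ with absolute constants.
\end{theorem}

\begin{proof}[Proof of part (a)]
Suppose that a scheme gives probability $z>0$ to one of the convex regions in~\eqref{eq:region}. Its conditional mean on that region lies in the region, and by Fact~\ref{fact:top} so does $\tau_z$. Thus $z\le q(A_t)$. Summing over the regions gives $\opt(A_t)\le(m-1)q(A_t)$, and Lemma~\ref{lem:threshold} applies.
\end{proof}

The rest of the theorem is proved in Appendix~\ref{ap:actions}.

\begin{proof}[Proof idea of parts (b) and (c)]
Fix a small $z$ and suppose that $\tau_z\notin A_t$. Let $\theta_i$ be the smallest spike at $i$ whose join with $\tau_z$ is persuasive. Supermodularity implies
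\[
\opt(A_t)\le 2z+\sum_i\mu_i/\theta_i.
\]
Sender does not know $\theta_i$, but only a range of values with ratio $H$ matters. She therefore joins $\tau_z$ with independent spikes, where the spike at $i$ reaches $\theta$ with probability proportional to $\mu_i/\theta$ throughout this range. Covering the range costs a factor of $1+\ln H$.

Conversely, states that are far apart in cumulative hazard act as almost separate resources: the corresponding values $L_i$ can be given nearly any joint distribution with means $1$. Adversary assigns a random group of such states to each of $d$ actions. An action becomes acceptable when the average of $L_i$ over its group reaches a level $y\ge d$. An informed Sender targets the groups in turn and gets about $d/y$. An uninformed Sender can raise all the $L_i$ together, which loses a factor of $d$. She can also rely on large fluctuations, which requires guessing the group size and loses a factor of $\ln H$. The random walk identity shows that, asymptotically, no combination does better.
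\end{proof}

Thresholds alone cannot achieve part (b). For large $H$, every mixture of threshold schemes has regret at least $1-O(1/\min\{m,H\})$; see Remark~\ref{rem:thresholds}.

\subsection{Many Receivers}

A set of voters is \emph{blocking} if its complement is not winning. Let $b(W)$ be the largest size of an inclusion-minimal blocking set. If $k$ approvals out of $N$ are required, then $b(W)=N-k+1$.

\begin{theorem}\label{thm:committee}
For every voting rule $W$ and every prior, $\reg_W\le e^{-1/b(W)}$. For every fixed $W$, $\reg_W\to e^{-1/b(W)}$ as $H\to\infty$.
\end{theorem}
\begin{proof}
Let $A$ be the set of posteriors at which Sender wins, and let $b=b(W)$. We claim that $\opt(A)\le b\,q(A)$. This is clear if $q(A)=1$. Otherwise take $z\in(q(A),1]$. The voters who reject at $\tau_z$ form a blocking set, which contains a minimal blocking set $B$. By Fact~\ref{fact:top}, no scheme makes a given member of $B$ approve with probability $z$ or more. Winning requires the approval of some member of $B$, so $\opt(A)\le bz$. Letting $z\downarrow q(A)$ proves the claim, and Lemma~\ref{lem:threshold} gives the upper bound.

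For the lower bound, take a minimal blocking set $B$ of size $b$, and give every other voter the constant utility $1$. By minimality, Sender wins exactly when some member of $B$ approves. Adversary can thus realize any union of $b$ half-spaces $\{p:g_j\cdot p\ge0\}$ with non-decreasing $g_j$. Proposition~\ref{pro:lower}(i) in Appendix~\ref{ap:actions} completes the proof.
\end{proof}

\subsection{Arbitrary Monotonic Behavior}

\begin{theorem}\label{thm:ordinal}
For every prior, $\reg_\ord\le e^{-1/H}$. As $H\to\infty$, uniformly over $n$ and $\mu$,
\[
\reg_\ord=1-(1+o(1))\frac{\ln H}{H}.
\]
\end{theorem}

Thus a single supermodular Receiver, however many actions he has, is much easier to persuade than a general monotonic audience. The proof is in Appendix~\ref{ap:ordinal}.

\begin{proof}[Proof idea of Theorem~\ref{thm:ordinal}]
Sender now aims to dominate some posterior used by the informed scheme. She cuts the states into blocks of roughly equal hazard, and gives each block an independent exponential value of $L_i$ with mean about $H/\ln H$. A typical informed posterior demands a large value on only $O(\ln H)$ blocks, and it is dominated with probability slightly above $1/H$. There are $H^{1-o(1)}$ informed posteriors whose demands fall on disjoint sets of blocks. So one of them is dominated with high probability.

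Adversary's reply is a randomized version of the tribes rule of Ben-Or and Linial~\cite{BL}: adoption requires a large $L_i$ at every state of some group.
\end{proof}

\section{Conclusions and Future Work}

A ranking of the states keeps the regret bounded away from $1$ for every fixed number of actions and every fixed committee, and we have found the exact worst-case constants. When the audience is unrestricted in size, the regret stays bounded away from $1$ on a family of priors if and only if their cumulative hazard is bounded.

Our error terms vanish slowly, and the exact regret for a given finite prior remains open even for three actions. It would also be interesting to determine the regret for each known objective $v$, and for committees whose members can be addressed privately.

\appendix

\section{Proof of Theorem~\ref{thm:actions}}\label{ap:actions}

\subsection{Sender's Strategy}

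We begin with the structural lemma.

\begin{lemma}\label{lem:spike}
Let $A=A_t$ be a region of the form~\eqref{eq:region}, for any number of actions, and let $z\in(0,1)$ satisfy $\tau_z\notin A$. Let $\theta_i$ be the least $\theta\in[0,1]$ with $\tau_z\vee\delta_{i,\theta}\in A$, or $\infty$ if there is none. Then $\theta_i>\eta_i/z$ for all $i$, and
\[
\opt(A)\le2z+\sum_i\frac{\mu_i}{\theta_i}.
\]
\end{lemma}
\begin{proof}
If $\theta\le\eta_i/z$, then $\delta_{i,\theta}\preceq\tau_z$ and the join equals $\tau_z$. This proves the first claim.

Subtracting $u_{t-1}$ from every utility does not affect Receiver's choices. So assume that $u_a$ is non-decreasing for $a\ge t$ and that $u_c$ is non-increasing for $c<t$. Let $\gamma:=\max_{c<t}u_c\cdot\tau_z$, attained at $c^*$. Then
\begin{equation}\label{eq:suff}
p\succeq\tau_z\ \text{ and }\ \max_{a\ge t}u_a\cdot p\ge\gamma\quad\Longrightarrow\quad p\in A.
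\end{equation}
Also, $u_a\cdot\tau_z<\gamma$ for every $a\ge t$, because $\tau_z\notin A$.

Fix a scheme $\sigma$ and let $D:=\{p:u_{c^*}\cdot p<\gamma\}$. If $\sigma(D)\ge z$, then the conditional mean $p'$ on $D$ satisfies $p'\preceq\tau_z$ by Fact~\ref{fact:top}. This gives $u_{c^*}\cdot p'\ge\gamma$, contradicting the definition of $D$. Hence $\sigma(D)<z$.

Let $k$ be the largest state with $\eta_k\ge z$. Then $\tau_z\succeq\delta_k$ and $\eta_{k+1}<z$. Take $p\in A\setminus D$. Some $a\ge t$ has $u_a\cdot p\ge u_{c^*}\cdot p\ge\gamma$. Since $u_a(k)\le u_a\cdot\tau_z<\gamma$, we may define
\[
w_i:=\frac{u_a(i)-u_a(k)}{\gamma-u_a(k)}\qquad(i>k).
\]
From $\gamma\le u_a\cdot p\le u_a(k)+\sum_{i>k}p_i(u_a(i)-u_a(k))$ we get $\sum_{i>k}p_iw_i\ge1$.

Suppose that $w_i\ge1$, and put $\theta=1/w_i$. The posterior $\tau_z\vee\delta_{i,\theta}$ dominates $(1-\theta)\delta_k+\theta\delta_i$, at which action $a$ has utility exactly $\gamma$. By~\eqref{eq:suff}, $\theta_i\le1/w_i$. So in every case $w_i\le1+1/\theta_i$, and
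\[
\one_{A\setminus D}(p)\le\sum_{i>k}p_i\left(1+\frac1{\theta_i}\right)\qquad\text{for all }p.
\]
The right side does not depend on $a$. Taking expectations gives $\sigma(A)\le\sigma(D)+\eta_{k+1}+\sum_i\mu_i/\theta_i$, as required.
\end{proof}

\begin{proposition}\label{pro:upper}
Let $\Lambda:=1+\ln H$, $z\in(0,1/3)$ and $\lambda\in(0,1]$. There is a scheme whose regret, for every $m$, is at most
\[
1-\frac{1-e^{-\lambda(1-3z)}}{1/z+\lambda\Lambda}.
\]
\end{proposition}
\begin{proof}
Let $\Theta_1,\dots,\Theta_n$ be independent, where $\Theta_i$ takes values in $\{0\}\cup[\eta_i/z,H\eta_i/z]$ and
\[
\Pr[\Theta_i\ge\theta]=\lambda\mu_i/\theta\qquad\text{for }\theta\in[\eta_i/z,H\eta_i/z].
\]
This is a valid distribution since $\lambda z\mu_i/\eta_i\le1$. Integrating the tail gives $\E\Theta_i=\lambda\mu_i\Lambda$. Put
\[
P:=\tau_z\vee\bigvee_i\delta_{i,\Theta_i}.
\]
For $k\ge2$ we have $\bar P_k\le\eta_k/z+\sum_{i\ge k}\Theta_i$, so $\E\bar P_k\le(1/z+\lambda\Lambda)\eta_k$. Let $\pi$ be the scheme of Lemma~\ref{lem:lift} with $w:=1/(1/z+\lambda\Lambda)$.

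Consider a region $A=A_t$, and write $x=\opt(A)$. If $\tau_z\in A$, then $\pi(A)\ge w$. Otherwise apply Lemma~\ref{lem:spike}. The states with $\theta_i>H\eta_i/z$ contribute at most $(z/H)\sum_i\mu_i/\eta_i=z$ to its sum. The set $I$ of the remaining states therefore satisfies $\sum_{i\in I}\mu_i/\theta_i\ge x-3z$. We have $P\in A$ whenever $\Theta_i\ge\theta_i$ for some $i\in I$, and these events are independent with probabilities $\lambda\mu_i/\theta_i$. In both cases,
\[
x-\pi(A)\le x-w\big(1-e^{-\lambda(x-3z)_+}\big).
\]
The right side is non-decreasing in $x$ because $w\lambda\le1$. Its value at $x=1$ is the claimed bound.
\end{proof}

\subsection{Adversary's Strategy}

The next lemma finds many states at which the values $L_i$ can be controlled separately.

\begin{lemma}\label{lem:grid}
Let $\rho>0$, and suppose that $N:=\lfloor(H-1-\ln H)/\rho\rfloor\ge1$. There are states $i_1\le\dots\le i_N$ with the following property. For every random vector $X\in[0,H]^N$ with $\E X_a\le\rho/(1+\rho)$ for all $a$, some scheme has a posterior $p$ that can be coupled with $X$ so that $L_{i_a}(p)\ge X_a$ for all $a$.
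\end{lemma}
\begin{proof}
For $x\in(0,H]$, let $i(x)$ be the state $i$ with $H_i<x\le H_{i+1}$, and let $f(x):=\eta_{i(x)}$. The function $f$ is non-increasing, and $\int_{H_k}^Hf=\sum_{i\ge k}\mu_i=\eta_k$.

Put $i_a:=i(1+\ln H+a\rho)$. Since $H_{i+1}-H_i\le1$, we have $H_{i_a}\ge\ln H$. Thus $\eta_{i_a}\le1/H$ by~\eqref{eq:decay}. For every $k$, bounding the first term by $\eta_k$ and the others by an integral gives
\[
\sum_{a:\,i_a\ge k}\eta_{i_a}\le\eta_k+\frac1\rho\int_{H_k}^Hf=\Big(1+\frac1\rho\Big)\eta_k.
\]
Let $P:=\bigvee_a\delta_{i_a,X_a\eta_{i_a}}$. As $X_a\eta_{i_a}\le1$, we have $L_{i_a}(P)\ge X_a$. For $k\ge2$, the last display gives $\E\bar P_k\le\eta_k$. The proof of Lemma~\ref{lem:lift}, with $w=1$, now yields a posterior $p\succeq P$ with mean $\mu$.
\end{proof}

For such a family of states, write $\ell(p):=\frac1N\sum_aL_{i_a}(p)$. Every scheme has $\E_\pi\ell=1$.

\begin{lemma}\label{lem:walk}
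If $\xi_1,\xi_2,\dots$ are i.i.d.\ and non-negative with mean $\ell<y$, then
\[
\sum_{s\ge1}\frac1s\Pr[\xi_1+\dots+\xi_s\ge sy]\le-\ln(1-\ell/y).
\]
\end{lemma}
\begin{proof}
The Sparre Andersen--Spitzer identity~\cite[Section XII.7]{Feller} states that every real random walk $(S_s)$ with i.i.d.\ increments and $S_0=0$ satisfies
\[
\Pr[S_s<0\text{ for all }s\ge1]=\exp\Big(-\sum_{s\ge1}\frac1s\Pr[S_s\ge0]\Big).
\]
Apply it to the increments $\xi_j-y$. The averages $(\xi_1+\dots+\xi_s)/s$ form a non-negative reversed martingale. By Doob's maximal inequality, the probability that one of them reaches $y$ is at most $\ell/y$. So the left side of the identity is at least $1-\ell/y$.
\end{proof}

Call $A$ a \emph{$d$-union} if $A=\bigcup_{j=1}^d\{p:g_j\cdot p\ge0\}$ with non-decreasing $g_1,\dots,g_d$. Let $\reg_d^\cup$ be the regret of the class of indicators of $d$-unions. For large $H$, put
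\[
M:=\lfloor H/\ln^5H\rfloor,\qquad h:=\sum_{s=1}^M\frac1s.
\]
Then $h=(1-o(1))\ln H$ and $h\le\ln H$.

\begin{proposition}\label{pro:lower}
As $H\to\infty$, uniformly over priors:
\begin{enumerate}
\item[(i)] for every fixed $d$, $\reg_d^\cup\ge e^{-1/d}-o(1)$;
\item[(ii)] uniformly over $1\le d\le h$, $\reg_d^\cup\ge1-1/d-1/d^2-O(1/\ln^2H)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Use Lemma~\ref{lem:grid} with $\rho=\ln^2H$, so that $N=(1-o(1))H/\ln^2H$. In both parts we may assume $d\le h$.

Given $y\in[d,ed]$, Adversary draws $s\in[M]$ with probability $1/(sh)$. He then draws indices $J_{j,l}$, for $j\in[d]$ and $l\in[s]$, independently and uniformly from $[N]$. He sets
\[
A:=\Big\{p:\ \frac1s\sum_{l=1}^sL_{i_{J_{j,l}}}(p)\ge y\ \text{ for some }j\in[d]\Big\}.
\]
Each $L_i(p)$ is the expectation under $p$ of a non-decreasing function, so $A$ is a $d$-union.

\medskip\noindent\emph{The informed Sender.}
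Let $T$ be the set of indices drawn. For each $a\in T$, let $X$ be $ys$ times the $a$-th unit vector with probability $\frac{\rho}{(1+\rho)ys}$, and let $X=0$ with the remaining probability. This is well defined since $|T|\le ds\le ys$. Also, $ys\le eM\ln H\le H$ for large $H$. Lemma~\ref{lem:grid} gives $\opt(A)\ge\frac{\rho|T|}{(1+\rho)ys}$. Each draw differs from all the earlier ones with probability at least $1-dM/N=1-O(1/\ln^2H)$. Hence, for every $y$,
\begin{equation}\label{eq:informed}
\E\,\opt(A)\ge d/y-O(1/\ln^2H).
\end{equation}

\medskip\noindent\emph{The uninformed Sender.}
Fix a posterior $p$, and let $r:=\ell(p)/y$. Let $\alpha_s$ be the probability that a single group of size $s$ has average at least $y$. Given $s$, the $d$ groups are independent. By concavity,
\[
\Pr[p\in A]=\sum_{s=1}^M\frac{1-(1-\alpha_s)^d}{sh}\le1-\Big(1-\sum_{s=1}^M\frac{\alpha_s}{sh}\Big)^d.
\]
Apply Lemma~\ref{lem:walk} to the variable $L_{i_J}(p)$, with $J$ uniform in $[N]$. We obtain
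\begin{equation}\label{eq:uninformed}
\Pr[p\in A]\le F(r):=
\begin{cases}
1-\big(1+\frac{\ln(1-r)}{h}\big)_+^d&\text{if }r<1,\\
1&\text{if }r\ge1.
\end{cases}
\end{equation}
The worst-case regret of a scheme $\pi$ is at least $\E[\opt(A)-\pi(A)]$. It remains to choose $y$.

\medskip\noindent\emph{Part (i).}
Let $R=e^{-1/d}$ and $y=d\max\{1,U/R\}$, where $U$ is uniform on $[0,1]$. Then $y\in[d,ed]$ and
\[
\E[d/y]=R+R\ln(1/R)=R+R/d,\qquad \Pr[y\le x]\le Rx/d\quad(x\ge0).
\]
Fix $\epsilon\in(0,1)$. Bernoulli's inequality gives $F(r)\le\one_{r\ge1-\epsilon}+d\ln(1/\epsilon)/h$. Average~\eqref{eq:uninformed} over $y$ and over $p\sim\pi$. Since $\E_\pi\ell=1$, every scheme satisfies
\[
\E\,\pi(A)\le\frac{R}{d(1-\epsilon)}+\frac{d\ln(1/\epsilon)}h.
\]
Subtract this from the average of~\eqref{eq:informed}. Letting $H\to\infty$ and then $\epsilon\to0$ gives the bound $R$.

\medskip\noindent\emph{Part (ii).}
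Take $y=d$. For $r<1$, put $x=-\ln(1-r)$. Then
\[
(1-x/h)_+^d\ge(1-x/d)_+^d\ge e^{-x}(1-x^2/d).
\]
For $x\le d$, the second inequality follows from $e^x(1-x/d)^d\ge(1-x^2/d^2)^d\ge1-x^2/d$. For $x>d$, its right side is negative. Since $x^2\le e^x-1$, we have $x^2e^{-x}\le r$. Therefore $F(r)\le(1+1/d)r$, and this also holds for $r\ge1$. By~\eqref{eq:uninformed}, every scheme satisfies $\E\,\pi(A)\le(1+1/d)/d$. Combining this with~\eqref{eq:informed} proves the claim.
\end{proof}

It remains to realize $d$-unions by supermodular Receivers.

\begin{lemma}\label{lem:embed}
Let $A$ be a $d$-union with $d\le m-1$. The worst-case regret of any scheme $\pi$ against $m$-action Receivers is at least $\opt(A)-\pi(A)$. In particular, $\reg_m\ge\reg_d^\cup$.
\end{lemma}
\begin{proof}
By repeating half-spaces, assume that $d=m-1$. For $\kappa>0$, the functions $g_j^\kappa(i):=g_j(i)+\kappa i$ are strictly increasing. Set $u_0=0$ and $u_j=C^jg_j^\kappa$. For large $C$, each $u_{j+1}-u_j$ is non-decreasing. With $v(a)=\one_{a\ge1}$, Sender's payoff is the indicator of $A^\kappa:=\bigcup_j\{p:g_j^\kappa\cdot p\ge0\}$. These sets contain $A$ and decrease to $A$ as $\kappa\downarrow0$. Hence $\opt(A^\kappa)\ge\opt(A)$ and $\pi(A^\kappa)\to\pi(A)$.
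\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
Part (a) was proved in Section~\ref{sec:results}. Part (b) is Proposition~\ref{pro:upper} with $z=1/6$ and $\lambda=1$, because $1-e^{-1/2}>1/3$.

For part (c), let $K:=\min\{m-1,\ln H\}$. Proposition~\ref{pro:upper} with $z=\lambda=\Lambda^{-1/3}$ gives $\reg_m\le1-(1-o(1))/\ln H$ for all $m$. Together with part (a), this yields $K\ln(1/\reg_m)\ge1-o(1)$.

For the reverse inequality, take any sequence of instances with $H\to\infty$. By passing to subsequences, it suffices to treat constant $m$ and $m\to\infty$. For constant $m$, use Lemma~\ref{lem:embed} and Proposition~\ref{pro:lower}(i). For $m\to\infty$, let $d=\min\{m-1,\lfloor h\rfloor\}$. Then $d\to\infty$ and $d=(1-o(1))K$, so Lemma~\ref{lem:embed} and Proposition~\ref{pro:lower}(ii) give $\reg_m\ge1-(1+o(1))/K$. In both cases $K\ln(1/\reg_m)\le1+o(1)$.

The formula for the supremum follows from (a) and (c), applied to uniform priors. In the final assertion, the lower bound on $1-\reg_m$ follows from (a) and (b). The upper bound follows from (c) when $H$ exceeds an absolute constant, and is trivial otherwise.
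\end{proof}

\begin{remark}\label{rem:thresholds}
Use Lemma~\ref{lem:grid} with $\rho=1$, and let $3\le d\le\min\{m-1,N\}$. Consider the $d$-union $A=\{p:L_{i_a}(p)\ge d/2\text{ for some }a\le d\}$. Taking $X$ to be $d/2$ times a uniformly chosen one of the first $d$ unit vectors shows that $\opt(A)=1$. In a $z$-threshold scheme, the low signal has $L_i\le1$ for all $i$, and the high signal has $L_i\le1/z$. So the scheme reaches $A$ with probability at most $2/d$. By Lemma~\ref{lem:embed}, every mixture of threshold schemes has regret at least $1-2/d$.
\end{remark}

\section{Proof of Theorem~\ref{thm:ordinal}}\label{ap:ordinal}

We use the following maximal inequality.

\begin{lemma}\label{lem:max}
For every scheme $\sigma$ and all states $k\le k'$, $\E_\sigma\max_{k\le i\le k'}L_i\le1+H_{k'}-H_k$.
\end{lemma}
\begin{proof}
The $\eta_j$ are decreasing, so $L_i(p)\le L_{k'}(p)+\sum_{k\le j<k'}p_j/\eta_j$ for every $i\in[k,k']$. Take expectations.
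\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinal}]
Let $L^*(p):=\max_iL_i(p)\ge1$. Every posterior satisfies $p\preceq\tau_{1/L^*(p)}$, so $\one_A\le q(A)L^*$ for every adoption region $A$. Lemma~\ref{lem:max} gives $\E_\sigma L^*\le1+H_n=H$. Thus $\opt(A)\le Hq(A)$, and Lemma~\ref{lem:threshold} yields $\reg_\ord\le e^{-1/H}$.

For the asymptotic formula, fix $\epsilon\in(0,1/4)$ and let $H$ be large in terms of $\epsilon$.

\medskip\noindent\emph{Sender's strategy.}
Put
\[
\Gamma:=\frac{1+2\epsilon}{1-2\epsilon}H,\qquad\lambda:=\frac{\Gamma}{(1-\epsilon)\ln H}.
\]
Draw $U$ uniformly from $[0,1)$, and assign state $i$ to the \emph{block} $j(i):=\lfloor\epsilon H_i+U\rfloor$. Independently, let $E_0,E_1,\dots$ be i.i.d.\ exponential variables with mean $1$. Define
\[
P:=\bigvee_i\delta_{i,\ \lambda(\epsilon+E_{j(i)})\eta_i}.
\]
Fix $k\ge2$. The fractional part $U'$ of $\epsilon H_k+U$ is uniform on $[0,1)$. By~\eqref{eq:decay}, a state $i$ in block $j(k)+l$, with $l\ge1$, has $\eta_i\le\eta_ke^{-(l-U')/\epsilon}$. Bounding the maximum over blocks by a sum,
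\[
\E\bar P_k\le\lambda(1+\epsilon)\eta_k\Big(1+\E\sum_{l\ge1}e^{-(l-U')/\epsilon}\Big)=\lambda(1+\epsilon)^2\eta_k.
\]
Let $\pi$ be the scheme of Lemma~\ref{lem:lift} with $w=1/(\lambda(1+\epsilon)^2)$. If $\opt(A)\le1-\epsilon$, its regret on $A$ is at most $1-\epsilon\le1-w$. So suppose that some scheme $\sigma$ has $\sigma(A)\ge1-\epsilon$. We show that $\Pr[P\in A]=1-o(1)$, uniformly over $A$ and conditionally on any value of $U$.

For each non-empty block $j$, let $X_j(p)$ be the maximum of $L_i(p)$ over the block. There are at most $\epsilon H+2$ such blocks, so Lemma~\ref{lem:max} gives
\[
\E_\sigma X_j\le1+1/\epsilon,\qquad\sum_j\E_\sigma X_j\le H+\epsilon H+2\le(1+2\epsilon)H.
\]
Call $p$ \emph{cheap} if $p\in A$ and $\sum_jX_j(p)\le\Gamma$. By Markov's inequality, cheap posteriors have $\sigma$-probability at least $(1-\epsilon)-(1-2\epsilon)=\epsilon$.

Let $B(p):=\{j:X_j(p)>\epsilon\lambda\}$. A cheap $p$ has $|B(p)|\le\Gamma/(\epsilon\lambda)$. A given block lies in $B(p)$ with $\sigma$-probability at most $(1+1/\epsilon)/(\epsilon\lambda)$. Hence, once $r$ cheap posteriors have been chosen, the $\sigma$-probability that $B(p)$ meets one of their sets is at most
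\[
r\,\frac{\Gamma(1+1/\epsilon)}{\epsilon^2\lambda^2}=O_\epsilon\Big(\frac{r\ln^2H}{H}\Big).
\]
While this is less than $\epsilon$, we can choose another cheap posterior whose set avoids them all. We thus obtain cheap posteriors $p^1,\dots,p^r$ with pairwise disjoint sets $B(p^t)$, where $r=\Omega_\epsilon(H/\ln^2H)$.

If $\lambda E_j\ge X_j(p^t)$ for all $j\in B(p^t)$, then $\lambda(\epsilon+E_j)\ge X_j(p^t)$ for every block. In that case $P\succeq p^t$, and so $P\in A$. These $r$ events are independent, and each has probability at least $e^{-\Gamma/\lambda}=H^{-1+\epsilon}$. Therefore
\[
\Pr[P\in A]\ge1-\exp(-rH^{-1+\epsilon})=1-o(1).
\]
It follows that
\begin{equation}\label{eq:ordup}
1-\reg_\ord\ge(1-o(1))w=(1-o(1))\frac{(1-\epsilon)(1-2\epsilon)}{(1+\epsilon)^2(1+2\epsilon)}\cdot\frac{\ln H}H.
\end{equation}

\medskip\noindent\emph{Adversary's strategy.}
Use Lemma~\ref{lem:grid} with $\rho=\epsilon$, so that $N=(1-o(1))H/\epsilon$. Put $\beta:=(1-2\epsilon)H$ and $Z:=e^{-\epsilon}-e^{-1/\epsilon}$. Draw $x\in[\epsilon,1/\epsilon]$ with density $e^{-x}/Z$, and set
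\[
y:=\frac{x\beta}{\ln H},\qquad s:=\Big\lfloor\frac{\ln H}x\Big\rfloor,\qquad r:=\lfloor N/s\rfloor.
\]
Cut a uniformly random ordering of $[N]$ into disjoint sets $S_1,\dots,S_r$ of size $s$, discarding the remainder. Consider the adoption region
\[
A:=\{p:\text{ for some }j,\ L_{i_a}(p)\ge y\text{ for all }a\in S_j\}.
\]
Let $X=y\one_{S_J}$, with $J$ uniform in $[r]$. For large $H$ we have $y\le H$ and
\[
\E X_a\le\frac yr\le\frac{ys}{N-s}\le\frac\beta{N-s}=(1+o(1))\epsilon(1-2\epsilon)\le\frac\epsilon{1+\epsilon}.
\]
By Lemma~\ref{lem:grid}, $\opt(A)=1$ for every outcome of Adversary's draws.

Now fix a posterior $p$, and let $G(t)$ be the fraction of indices $a$ with $L_{i_a}(p)\ge t$. Thus $\int_0^\infty G=\ell(p)$. A uniformly random $s$-subset lies inside a given set of density $G(y)$ with probability at most $G(y)^s$. Since $\min\{1,t^s\}\le t$ for $t\ge0$,
\[
\Pr[p\in A\mid x]\le\min\{1,NG(y)^s\}\le N^{1/s}G(y)=(1+o(1))e^xG(y),
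\]
uniformly over $x\in[\epsilon,1/\epsilon]$. The factor $e^x$ cancels against the density of $x$, and we get
\[
\Pr[p\in A]\le\frac{1+o(1)}Z\int_0^\infty G\Big(\frac{x\beta}{\ln H}\Big)dx=(1+o(1))\frac{\ell(p)\ln H}{Z\beta}.
\]
Averaging over $p\sim\pi$, for any scheme $\pi$, gives
\begin{equation}\label{eq:ordlow}
1-\reg_\ord\le\frac{1+o(1)}{Z(1-2\epsilon)}\cdot\frac{\ln H}H.
\end{equation}
Letting $H\to\infty$ and then $\epsilon\to0$ in~\eqref{eq:ordup} and~\eqref{eq:ordlow} completes the proof.
\end{proof}

\end{document}
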